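\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\new}{\text{\reflectbox{\textup{\textsf{N}}}}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\eq}{\approx}
\newcommand{\imp}{\supset}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\sw}[2]{(#1\;#2)}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\Na}{\mathsf{a}}
\newcommand{\Nb}{\mathsf{b}}
\newcommand{\Nc}{\mathsf{c}}
\newcommand{\Nd}{\mathsf{d}}
\newcommand{\Nr}{\mathsf{r}}
\newcommand{\Nz}{\mathsf{z}}
\newcommand{\NL}{\mathit{NL}}
\newcommand{\INL}{\mathit{INL}}
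\newcommand{\FN}{\mathit{FN}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\CI}{\mathrm{CI}}

\begin{document}
\title{A Sequent Calculus for Nominal Logic\\ without Nonlogical Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheney's sequent calculus for nominal logic has simple rules for the
new-quantifier and admits cut-elimination. Its cut-free derivations,
however, still use nonlogical rules for equality, swapping, freshness and
abstraction, and these rules may introduce arbitrary terms.

We show that cut and all the nonlogical rules can be eliminated together,
both classically and intuitionistically. What remains are left and right
rules and a decidable class of initial sequents. Recognizing initial
sequents is polynomial-time equivalent to coset intersection for
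permutation groups, so it takes quasipolynomial time, and it is at least
this hard in any calculus with only logical rules. As applications we find
the exact complexity of the classical universal fragment and determine, for
both logics, which quantifier prefixes give decidable fragments.
\end{abstract}

\section{Introduction}

Nominal logic~\cite{pitts03} is a first-order theory of names and binding.
It has an operation that swaps two names in a value, a relation saying that
a name is fresh for a value, an operation that abstracts a name, and the
quantifier $\new$ of Gabbay and Pitts~\cite{gp02}, which ranges over fresh
names. Gentzen systems for it were given by Gabbay~\cite{gabbay07} and by
Gabbay and Cheney~\cite{gc04}. Cheney~\cite{cheney} simplified these to a
calculus $\NL^\seq$ and an intuitionistic variant $\INL^\seq$. He proved
that both admit cut-elimination and agree with the axiomatic presentations.

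Cut-elimination yields less for these calculi than for pure first-order
logic. They have more than a dozen nonlogical rules which, read upwards,
add new variables, new names, and atoms about arbitrary terms. Cut-free
derivations therefore lack the subformula property, and the search space is
infinite even for a sequent made of atoms. Cheney points out this
difficulty, and suggests in his conclusions that the theory of equality and
freshness might be handled by rewriting and side-conditions instead.

In this article we strengthen the cut-elimination theorem so that the
nonlogical rules are eliminated too. Our calculi $\NL^\flat$ and
$\INL^\flat$ cover the whole language of~\cite{cheney}. They consist of
left and right rules, together with initial sequents defined by a finite
closure computation on subterms. We prove the following.
\begin{itemize}
\item The new calculi admit cut and prove the same sentences as
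  $\NL^\seq$ and $\INL^\seq$. Removing the nonlogical rules from a cut-free
  derivation does not increase its logical height
  (Theorem~\ref{thm:main}).
\item Recognizing initial sequents is polynomial-time equivalent to the
  coset intersection problem $\CI$. No calculus with only logical rules has
  an easier side-condition (Theorem~\ref{thm:ci} and
  Corollary~\ref{cor:optimal}).
\item Classical provability of universal sentences, with unrestricted use
  of $\new$, is $\mathrm{coNP}^{\CI}$-complete
  (Theorem~\ref{thm:universal}).
\item A prenex class is classically decidable exactly when its prefix has
  no existential quantifier over data and no subsequence ``for all data,
  there is a name, for all names''. It is intuitionistically decidable
  exactly when its prefix has no existential quantifier over data
  (Corollary~\ref{cor:prefix}).
\end{itemize}

\section{Background}

\subsection{Nominal logic and Cheney's calculus}

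Types and terms are given by
\[
\tau ::= \delta \mid \nu \mid \ab{\nu}\tau
\qquad
t,u,a,b ::= x \mid \Na \mid f(\vec t) \mid \sw ab\cdot t \mid \ab a t .
\]
Here $\delta$ ranges over data types, $\nu$ over name types, and $a,b$ over
terms of name type. There are countably infinitely many \emph{names}
$\Na,\Nb,\ldots$ of each name type. As in~\cite{cheney}, a function symbol
$f$ takes zero or more arguments of any types and has a result of data
type. The \emph{atoms} are $p(\vec t)$, $t\eq u$ and $a\fresh t$. Formulas
are built from atoms by $\top,\bot,\wedge,\vee,\imp$, $\forall x{:}\tau$,
$\exists x{:}\tau$ and $\new\Na{:}\nu$. We identify formulas that differ
only in their bound symbols, and write $\FN$ for the set of free names.

A sequent of $\NL^\seq$ has the form $\Sigma;\Gamma\seq\Delta$. The context
$\Sigma$ lists variables and names, and $\Sigma\#\Na$ declares $\Na$ to be
fresh for everything in $\Sigma$. The logical rules are those of
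$\mathbf{G3c}$~\cite{nvp,ts}, plus left and right rules which, read
upwards, replace $\new\Na.\phi$ by $\phi$ and $\Sigma$ by $\Sigma\#\Na$.
The nonlogical rules express reflexivity of $\eq$, replacement of equals in
atoms, and the following axioms.
\[
\begin{array}{ll}
(S) & \sw aa\cdot t\eq t\qquad \sw ab\cdot\sw ab\cdot t\eq t\qquad
      \sw ab\cdot a\eq b\\
(E) & \sw ab\cdot f(\vec t)\eq f(\sw ab\cdot\vec t)\qquad
      p(\vec t)\imp p(\sw ab\cdot\vec t)\\
(F_1) & a\fresh t\wedge b\fresh t\imp\sw ab\cdot t\eq t\\
(F_2) & a\fresh b\quad\text{if $a,b$ have different types}\\
(F_3) & a\fresh a\imp\bot\\
(F_4) & a\fresh b\vee a\eq b\\
(A_1) & a\fresh u\wedge t\eq\sw ab\cdot u\imp\ab at\eq\ab bu\\
(A_2) & \ab at\eq\ab bu\imp(a\eq b\wedge t\eq u)\vee
        (a\fresh u\wedge t\eq\sw ab\cdot u)
\end{array}
\]
The axioms $(E)$ also cover swapping, abstraction, equality and freshness.
The rule for an axiom applies when its hypotheses are in $\Gamma$. It has
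one premise for each alternative, in which the atoms of that alternative
are added to $\Gamma$. There are three further nonlogical rules. Rule $A_3$
adds new variables $a,x$ and the atom $t\eq\ab ax$, for a term $t$ of
abstraction type. Rule $F$ extends $\Sigma$ to $\Sigma\#\Na$. Rule
$\Sigma\#$ adds $\Na\fresh t$, for a term $t$ over the part of $\Sigma$
before $\Na$.

We take $\INL^\seq$ in its single-conclusion form, based on
$\mathbf{G3i}$. \emph{Provable in $\NL$} (or $\INL$) means derivable in
$\NL^\seq$ (or $\INL^\seq$) with cut. By~\cite{cheney}, this agrees with
provability from Pitts' first-order axioms (or their intuitionistic
version). In those axioms $\new$ is defined by
\[
(Q)\qquad \new\Na.\phi\iff\exists a.\,a\fresh\vec\omega\wedge\phi[a/\Na],
\]
where $\vec\omega$ lists the \emph{parameters} of $\new\Na.\phi$, that is,
its free variables and names. We use the following standard facts.

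\begin{lemma}\label{lem:facts}
The following hold provably in $\INL$.
\begin{enumerate}
\item[(a)] A formula is equivalent to the result of applying the same
  swapping to all its parameters.
\item[(b)] If $c$ is fresh for the parameters of $\new\Na.\phi$, then
  $\new\Na.\phi\iff\phi[c/\Na]$.
\item[(c)] $\ab at\eq\ab au\iff t\eq u$; $a\fresh\vec t\imp a\fresh f(\vec
  t)$; $a\fresh\ab at$; and if $b\fresh a$ then $b\fresh\ab at\iff b\fresh
  t$.
\item[(d)] If $c:\nu$ is fresh for $y:\ab\nu\tau$, then $\exists x.\,y\eq\ab
  cx$. Hence, for $\mathsf Q\in\{\forall,\exists\}$,
  \[\mathsf Qy{:}\ab\nu\tau.\phi\iff
    \new\Nc{:}\nu.\mathsf Qx{:}\tau.\phi[\ab\Nc x/y].\]
\item[(e)] Given pairwise fresh $a_1,\ldots,a_n$, two products of swappings
  of the $a_i$ that denote the same permutation of the indices have the
  same effect on every value.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $(S)$ and $(E)$ by induction on formulas, and (b)
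from (a), $(Q)$ and $(F_1)$, as in~\cite{pitts03}.

The first claim of (c) follows from $(A_2)$ and $(S)$. For the others,
choose $c$ fresh for all the terms involved. By $(F_1)$ and $(E)$, if
$c\fresh v$ then $b\fresh v\iff\sw bc\cdot v\eq v$. Apply this to
$v=f(\vec t)$ and to $v=\ab at$, push the swapping inwards by $(E)$, and use
$(F_1)$, $(A_1)$ and the first claim respectively.

For (d), write $y\eq\ab az$ by $A_3$. If $c\eq a$ take $x=z$. If $c\fresh
a$, then $c\fresh z$ by (c), and $x=\sw ca\cdot z$ works by $(A_1)$. The
equivalence follows using (b).

For (e), $(S)$ and $(F_1)$ show that a swapping acts on the $a_i$ as the
corresponding transposition. Then $(S)$ and $(E)$ give the relations
$s^2=1$ and $s\sw{a_i}{a_j}s=\sw{s\cdot a_i}{s\cdot a_j}$ for every such
swapping $s$. These relations express every swapping by adjacent ones and
imply the Coxeter relations of the symmetric groups.
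\end{proof}

Let $\Perm$ be the group of type-preserving permutations of names that move
finitely many names. A \emph{nominal set}~\cite{pitts13} is a $\Perm$-set
in which each element $v$ has a finite support, that is, a finite set of
names whose pointwise stabilizer fixes $v$. There is then a least one,
$\supp(v)$, and equivariant maps do not enlarge it. A \emph{nominal model}
interprets data types by nominal sets, function and relation symbols
equivariantly, and names by themselves. The atom $\Na\fresh v$ means
$\Na\notin\supp(v)$. Abstractions are pairs identified according to $(A_1)$
and $(A_2)$, and $\supp(\ab\Na v)=\supp(v)\setminus\{\Na\}$. Nominal logic
is sound for these models~\cite{pitts03}. A model is \emph{orbit-finite} if
each data type has finitely many orbits.

\subsection{Related systems}

Several neighbouring logics treat names without nonlogical rules. In Tiu's
$LG^\omega$~\cite{tiu}, all name constants are always available,
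equivariance is part of the identity rule, and eigenvariables are raised
over the names they may depend on. In the permissive-nominal logic of Dowek
and Gabbay~\cite{dg}, each variable carries a set of permitted names. We
borrow these ideas. Neither logic has swapping of unknown names or a
built-in freshness predicate, and it is the interaction of these with
equational hypotheses that we have to decide.

Our side-condition extends congruence closure~\cite{no}. Storing a set of
names and a permutation group with each class of terms is the idea behind
the slotted e-graphs of Schneider et al.~\cite{slotted}.
Fujinami~\cite{fujinami} uses a similar representation for equivariant
equivalence relations in algorithms on nominal automata. Term models for
universal nominal theories appear in~\cite{cheney06}. What we add here is a
finite closure that is complete for nominal logic, including freshness
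hypotheses and abstraction, and its exact complexity.

For intuitionistic logic with equality, Degtyarev et al.~\cite{dgnvv}
proved that the $\forall^*\exists\forall^*$ fragment is decidable. We use
the correspondence between ground equations and tree automata from that
line of work to show that the nominal analogue is false.

Section~\ref{sec:calc} presents the calculi and the elimination theorem.
Section~\ref{sec:app} treats complexity and decidability, and
Section~\ref{sec:concl} lists what remains open.

\section{Sequent Calculus}\label{sec:calc}

\subsection{Syntax}

Formulas are as before, but all \emph{free} variables will have data type.
A \emph{permission context} $\Theta$ assigns a finite set of names
$\Theta(x)$ to each of finitely many variables of data type. A
\emph{$\Theta$-term} or \emph{$\Theta$-formula} may contain any names, and
has its free variables in $\Theta$. A $\Theta$-term $a$ of name type is
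built from names by swapping, so it evaluates to a name $\hat a$. A
$\Theta$-term of abstraction type is an abstraction with zero or more
swappings applied to it.

Let $\supp_\Theta(t)$ be the union of $\FN(t)$ and the sets $\Theta(x)$ for
$x$ occurring in $t$. A \emph{$\Theta$-valuation} is a valuation $\rho$ in a
nominal model with $\supp(\rho x)\subseteq\Theta(x)$ for all $x$. It
satisfies $\supp(\rho t)\subseteq\supp_\Theta(t)$.

A \emph{sequent} is $\Theta;\Gamma\seq\Delta$, where $\Gamma,\Delta$ are
finite sets of $\Theta$-formulas. In the intuitionistic calculus the
succedent is a single formula. We write $\Gamma,\phi$ for
$\Gamma\cup\{\phi\}$ and allow $\phi\in\Gamma$, so a rule may keep its
principal formula.

\begin{definition}
Let $K\supseteq\FN(\Gamma,\Delta)$ be finite. The \emph{reading} of
$\Theta;\Gamma\seq\Delta$ over $K$ is the sequent of Cheney's calculus
obtained by treating the members of $K$ as ordinary variables, declaring
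them and the variables of $\Theta$, and adding the hypotheses
\[
\Na\fresh\Nb\quad(\Na,\Nb\in K\text{ distinct}),\qquad
\Na\fresh x\quad(\Na\in K\setminus\Theta(x)).
\]
\end{definition}

Provability of the reading does not depend on $K$. We can enlarge $K$ by
weakening, and shrink it by instantiating the unused variables with fresh
names supplied by rule $F$. A sequent of sentences with empty context is its
own reading.

The next definition builds the case distinctions of $F_4$ and $A_3$ into
the quantifier rules.

\begin{definition}
Let $\tau=\ab{\nu_1}\cdots\ab{\nu_k}\beta$, where $k\geq0$ and $\beta$ is a
data or name type. Choose distinct names $\Nc_j:\nu_j$ that are \emph{new},
meaning outside $K$ and $\Theta$. Put $K'=K\cup\{\vec\Nc\}$ and
$\ab{\vec\Nc}t=\ab{\Nc_1}\cdots\ab{\Nc_k}t$. A \emph{cover} of $\tau$ over
$(\Theta,K)$ is the following family of pairs $(\Theta_i;t_i)$.
\begin{itemize}
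\item If $\beta$ is a data type, it is the single pair $(\Theta,y\mapsto
  K';\ \ab{\vec\Nc}y)$, with $y:\beta$ a new variable.
\item If $\beta$ is a name type, it consists of $(\Theta;\ab{\vec\Nc}\Nb)$
  for each $\Nb\in K'$ of type $\beta$, and
  $(\Theta^{+\Nd};\ab{\vec\Nc}\Nd)$. Here $\Nd:\beta$ is one more new name,
  and $\Theta^{+\Nd}(x)=\Theta(x)\cup\{\Nd\}$ for all $x$.
\end{itemize}
\end{definition}

\subsection{The Rules}

Fix a sequent $\Theta;\Gamma\seq\Delta$, and let $\Gamma_0,\Delta_0$ be the
sets of atoms that are members of $\Gamma,\Delta$. Let $T$ be the set of
subterms of these atoms, $N\subseteq T$ the set of names among them, and
$G\leq\Perm$ the group of type-preserving permutations of $N$. We define
sets $\Eq(t,u)\subseteq G$, for $t,u\in T$ of the same type, and
$\Fr(t)\subseteq N$. The intended meaning of $\pi\in\Eq(t,u)$ is $\pi\cdot
t\eq u$, and that of $\Na\in\Fr(t)$ is $\Na\fresh t$.

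\begin{definition}\label{def:closure}
The \emph{closure} is the least pair $(\Eq,\Fr)$ satisfying the following
conditions whenever the terms shown are in $T$. Empty intersections are $G$
or $N$.
\begin{enumerate}
\item[(C1)] $1\in\Eq(t,t)$, $\Eq(t,u)^{-1}\subseteq\Eq(u,t)$ and
  $\Eq(u,v)\,\Eq(t,u)\subseteq\Eq(t,v)$.
\item[(C2)] If $\pi\in\Eq(t,u)$ then $\pi\Fr(t)\subseteq\Fr(u)$. If
  $\Na,\Nb\in\Fr(t)$ have the same type then $\sw\Na\Nb\in\Eq(t,t)$.
\item[(C3)] $\pi\in\Eq(\Na,\pi\Na)$ for $\pi\in G$,
  $N\setminus\{\Na\}\subseteq\Fr(\Na)$, and $\sw{\hat a}{\hat
  b}\in\Eq(t,\sw ab\cdot t)$.
\item[(C4)] $\bigcap_i\Eq(t_i,u_i)\subseteq\Eq(f(\vec t),f(\vec u))$ and
  $\bigcap_i\Fr(t_i)\subseteq\Fr(f(\vec t))$.
\item[(C5)] $\hat a\in\Fr(\ab at)$. If $\Nc\neq\hat a$, then $\Nc\in\Fr(t)$
  iff $\Nc\in\Fr(\ab at)$. If $\pi\hat a=\hat b$, then $\pi\in\Eq(t,u)$ iff
  $\pi\in\Eq(\ab at,\ab bu)$.
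\item[(C6)] $N\setminus\Theta(x)\subseteq\Fr(x)$. If $t\eq u$ is in
  $\Gamma_0$ then $1\in\Eq(t,u)$. If $a\fresh t$ is in $\Gamma_0$ then $\hat
  a\in\Fr(t)$.
\end{enumerate}
The closure has a \emph{clash} if $\Na\in\Fr(\Na)$ for some $\Na$. It
\emph{accepts} $t\eq u$ if $1\in\Eq(t,u)$, accepts $a\fresh t$ if $\hat
a\in\Fr(t)$, and accepts $p(\vec u)$ if $\bigcap_i\Eq(t_i,u_i)\neq\emptyset$
for some $p(\vec t)\in\Gamma_0$. The sequent is \emph{initial} if the
closure has a clash or accepts a member of $\Delta_0$.
\end{definition}

The conditions are Horn clauses over a finite set, so the closure exists
and is computable. It depends on $\Theta$ only through the sets
$\Theta(x)\cap N$ for $x\in T$.

\begin{figure}[tb]
\begin{gather*}
\frac{\text{the conclusion is initial}}{\Theta;\Gamma\seq\Delta}\;\mathit{init}
\\[1ex]
\frac{\Theta;\Gamma,\forall x.\phi,\phi[t/x]\seq\Delta}
     {\Theta;\Gamma,\forall x.\phi\seq\Delta}\;\forall L
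\qquad
\frac{\{\Theta_i;\Gamma\seq\phi[t_i/x],\Delta\}_i}
     {\Theta;\Gamma\seq\forall x.\phi,\Delta}\;\forall R
\\[1ex]
\frac{\{\Theta_i;\Gamma,\phi[t_i/x]\seq\Delta\}_i}
     {\Theta;\Gamma,\exists x.\phi\seq\Delta}\;\exists L
\qquad
\frac{\Theta;\Gamma\seq\phi[t/x],\Delta}
     {\Theta;\Gamma\seq\exists x.\phi,\Delta}\;\exists R
\\[1ex]
\frac{\Theta;\Gamma,\phi[\Nc/\Na]\seq\Delta}
     {\Theta;\Gamma,\new\Na.\phi\seq\Delta}\;\new L
\qquad
\frac{\Theta;\Gamma\seq\phi[\Nc/\Na],\Delta}
     {\Theta;\Gamma\seq\new\Na.\phi,\Delta}\;\new R
\end{gather*}
\hrule
\caption{Initial sequents and quantifier rules. Let $K$ be the set of free
names of the formulas in the conclusion. Then $(\Theta_i;t_i)_i$ is a cover
of the type of $x$ over $(\Theta,K)$, the name $\Nc$ is outside $K$ and
$\Theta$, and $t$ is any $\Theta$-term of the type of $x$.}
\label{fig:rules}
\end{figure}

The calculus $\NL^\flat$ consists of the rules of Figure~\ref{fig:rules} and
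the rules of $\mathbf{G3c}$ for $\top,\bot,\wedge,\vee,\imp$, which leave
$\Theta$ unchanged. The calculus $\INL^\flat$ uses the propositional rules
of $\mathbf{G3i}$ instead, and has $\Delta$ empty in the right rules. There
are no other rules. Thus every formula in a derivation is an instance of a
subformula of the end-sequent. We write $\vdash_n S$ if $S$ has a derivation
of height at most $n$, where leaves have height~$0$.

For example, $\forall x{:}\delta.\new\Na.\,\Na\fresh x$ reduces to
$x\mapsto\emptyset;\ \seq\Nc\fresh x$, which is initial. The sentence
$\forall x{:}\delta.\forall a.\,a\fresh x$ reduces to $x\mapsto\{\Nd\};\
\seq\Nd\fresh x$, which is not.

\subsection{Initial Sequents}

We first show that the closure misses nothing, although it uses no terms or
names beyond those of the sequent.

\begin{lemma}[Canonical Model]\label{lem:model}
If the closure has no clash, there is a $\Theta$-valuation in an
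orbit-finite nominal model under which an atom of $\Gamma_0\cup\Delta_0$ is
true exactly when it is accepted. In particular it satisfies $\Gamma_0$.
\end{lemma}
\begin{proof}
Put $N_t=N\setminus\Fr(t)$. By (C1) and (C2), every member of $\Eq(t,u)$
maps $N_t$ onto $N_u$. Also, if $\pi\in G$ agrees on $N_t$ with some
$\kappa\in\Eq(t,u)$, then $\pi\in\Eq(t,u)$, because $\kappa^{-1}\pi$ is a
product of transpositions within $\Fr(t)$.

For a data type $\delta$, consider the pairs $(\pi,t)$ with $\pi\in\Perm$ and
$t\in T$ of type $\delta$. Identify $(\pi,t)$ with $(\pi',u)$ if
$(\pi')^{-1}\pi$ agrees on $N_t$ with a member of $\Eq(t,u)$. This is an
equivalence relation by (C1) and the first observation above. Interpret
$\delta$ by the classes $[\pi,t]$, with the action
$\pi'[\pi,t]=[\pi'\pi,t]$, and one more element $*$ of empty support. The
set $N_t$ supports $[1,t]$. It is the least support, since
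$[\pi,t]\mapsto\pi N_t$ is a well-defined equivariant map.

For $t\in T$ define $\den t$ to be $[1,t]$ at data types and $\hat t$ at name
types. At abstraction types put $\den{\ab at}=\ab{\hat a}\den t$ and
$\den{\sw ab\cdot t}=\sw{\hat a}{\hat b}\den t$. By (C3) the last equation
holds at every type. We claim that for all $t,u\in T$ of the same type and
all $\pi\in G$,
\begin{equation}\label{eq:truth}
\supp\den t=N_t,\qquad\text{and}\qquad
\pi\den t=\den u\iff\pi\in\Eq(t,u).
\end{equation}
We use induction on the type. For data types the claim follows from the
observations above. For other types, (C1)--(C3) let us absorb outer
swappings of $t$ and $u$ into $\pi$, so we may assume there are none.

For names, $N_\Na=\{\Na\}$ by (C3) and the absence of a clash. Hence
$\pi\in\Eq(\Na,\Nb)$ implies $\pi\Na=\Nb$, and the converse is (C3).

Let $t=\ab a{t'}$ and $u=\ab b{u'}$. The claim about supports follows from
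(C5). Either side of the equivalence in~\eqref{eq:truth} implies $\pi
N_t=N_u$, so we may assume that $\Nc=\pi\hat a$ lies in $\Fr(u)$. So does
$\hat b$. Hence $\sw\Nc{\hat b}$ fixes $\den u$ and belongs to $\Eq(u,u)$,
and replacing $\pi$ by $\sw\Nc{\hat b}\pi$ changes neither side. Now
$\pi\hat a=\hat b$. The left side becomes $\pi\den{t'}=\den{u'}$, and by
(C5) the right side becomes $\pi\in\Eq(t',u')$. The induction hypothesis
completes the proof of~\eqref{eq:truth}.

Next suppose that $\pi\den{t_i}=\den{u_i}$ for all $i$, where $\pi$ is any
element of $\Perm$. Then $\pi$ maps $X=\bigcup_iN_{t_i}$ into $N$, so it
agrees on $X$ with some $\kappa\in G$. By~\eqref{eq:truth},
\begin{equation}\label{eq:local}
\kappa\in\textstyle\bigcap_i\Eq(t_i,u_i).
\end{equation}
If $f(\vec t),f(\vec u)\in T$, then (C4) gives $N_{f(\vec t)}\subseteq X$ and
$\pi\den{f(\vec t)}=\kappa\den{f(\vec t)}=\den{f(\vec u)}$. We therefore
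obtain a well-defined equivariant function by setting
\[f(\pi\den{\vec t})=\pi\den{f(\vec t)}
  \qquad(f(\vec t)\in T,\ \pi\in\Perm),\]
with value $*$ on all other arguments. Interpret $p$ by the union of the
orbits of the tuples $\den{\vec t}$ with $p(\vec t)\in\Gamma_0$. Let $\rho
x=\den x$ for $x\in T$, and $\rho x=*$ otherwise. By (C6) this is a
$\Theta$-valuation, and $\rho t=\den t$ for $t\in T$ by induction on $t$.
Truth and acceptance agree by~\eqref{eq:truth} and~\eqref{eq:local}.
\end{proof}

\begin{proposition}\label{prop:atomic}
Let $K\supseteq N$ be finite. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Theta;\Gamma\seq\Delta$ is initial.
\item[(ii)] For some $A\in\Delta_0\cup\{\bot\}$, the reading of
  $\Theta;\Gamma_0\seq A$ is provable in $\INL$.
\item[(iii)] If a valuation $\rho$ in a nominal model satisfies $\Gamma_0$,
  and $K\cap\supp(\rho x)\subseteq\Theta(x)$ for all $x$, then it satisfies
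  a member of $\Delta_0$.
\item[(iv)] Every $\Theta$-valuation satisfying $\Gamma_0$ satisfies a member
  of $\Delta_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i)$\seq$(ii), work under the hypotheses of the reading over $N$. By
Lemma~\ref{lem:facts}(e), $G$ acts on terms up to provable equality. By
$(E)$ the action commutes with all function symbols and preserves all
relations. We check by induction on the generation of the closure that each
of its facts has a provable intended meaning. Conditions (C1) and (C3) hold
because we have an action and the names are distinct. Condition (C2) holds
by $(E)$ and $(F_1)$, (C4) and (C5) by $(E)$ and Lemma~\ref{lem:facts}(c),
and (C6) by hypothesis. So accepted atoms are provable, and a clash gives
$\bot$ by $(F_3)$.

Soundness for nominal models gives (ii)$\seq$(iii). The implication
(iii)$\seq$(iv) is immediate, and (iv)$\seq$(i) is Lemma~\ref{lem:model}.
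\end{proof}

For an atom $A$, write $\Theta;\Gamma\Vdash A$ if $\Theta;\Gamma\seq A$ is
initial; we then say that $A$ is \emph{entailed}. Write $t\eq_\Theta u$ for
$\Theta;\emptyset\Vdash t\eq u$. By the proposition, this means that $t$ and
$u$ are equal under all $\Theta$-valuations.

\subsection{Structural Properties}

The results in the rest of this section hold for both calculi. For
$\pi\in\Perm$, let $X^\pi$ be the result of renaming by $\pi$ all names in
$X$, including those in permission sets. Renaming takes derivations to
derivations of the same height.

A \emph{substitution} $\sigma:\Theta\to\Theta'$ maps the variables of
$\Theta$ to $\Theta'$-terms of the same types. It is \emph{$K$-safe} if
\[K\cap\supp_{\Theta'}(x\sigma)\subseteq\Theta(x)\quad\text{for all $x$.}\]
This condition is unaffected if $\Theta$ is renamed by a permutation that
fixes $K$ pointwise.

\begin{lemma}[Covering]\label{lem:cover}
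Let $(\Theta_i;t_i)_i$ be a cover of $\tau$ over $(\Theta,K)$, let
$\sigma:\Theta\to\Theta'$ be $K$-safe, and let $u:\tau$ be a $\Theta'$-term.
There are an index $i$, a permutation $\pi$ fixing $K$ pointwise, and a
$(K\cup\FN(t_i^\pi))$-safe extension $\sigma':\Theta_i^\pi\to\Theta'$ of
$\sigma$ such that $t_i^\pi\sigma'\eq_{\Theta'}u$.
\end{lemma}
\begin{proof}
After a renaming that fixes $K$, the names $\vec\Nc$ of the cover do not
occur in $\Theta'$, $\sigma$ or $u$. Swappings can be pushed inside
abstractions, and $\ab\Na w\eq_{\Theta'}\ab\Nc(\sw\Nc\Na\cdot w)$ when
$\Nc\notin\supp_{\Theta'}(w)$. Doing this $k$ times gives a $\Theta'$-term
$v:\beta$ with $u\eq_{\Theta'}\ab{\vec\Nc}v$. Note that $\sigma$ is $K'$-safe.

If $\beta$ is a data type, put $y\sigma'=v$. This is $K'$-safe because the
permission set of $y$ is $K'$. If $\beta$ is a name type and $\hat v\in K'$,
take the pair with $\Nb=\hat v$. Otherwise take the last pair and rename it
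by $\sw\Nd{\hat v}$. This fixes $K'$ and puts $\hat v$ in every permission
set, so $\sigma$ is $(K'\cup\{\hat v\})$-safe.
\end{proof}

Two formulas are \emph{variants} over $\Theta$ if they have the forms
$\chi[\vec t/\vec z]$ and $\chi[\vec u/\vec z]$, for $\Theta$-terms with
$t_i\eq_\Theta u_i$. The next lemma combines weakening, substitution,
replacement of equal terms, and removal of entailed atoms.

\begin{lemma}[Transport]\label{lem:transport}
Let $\vdash_n\Theta;\Gamma\seq\Delta$, and let $\sigma:\Theta\to\Theta'$ be
$\FN(\Gamma,\Delta)$-safe. Suppose that, over $\Theta'$,
\begin{itemize}
\item each member of $\Delta\sigma$ has a variant in $\Delta'$, and
\item each member $A$ of $\Gamma\sigma$ has a variant in $\Gamma'$ or is an
  atom with $\Theta';\Gamma'\Vdash A$.
\end{itemize}
Then $\vdash_n\Theta';\Gamma'\seq\Delta'$.
\end{lemma}
\begin{proof}
We use induction on $n$, with $K=\FN(\Gamma,\Delta)$.

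Suppose the last rule is $\mathit{init}$. Let $\rho$ be a
$\Theta'$-valuation satisfying the atoms of $\Gamma'$. The valuation
$x\mapsto\rho(x\sigma)$ satisfies $\Gamma_0$, and by safety it meets the
condition in Proposition~\ref{prop:atomic}(iii). So it satisfies a member of
$\Delta_0$, and $\rho$ satisfies an atom of $\Delta'$. By (iv) the new
sequent is initial.

In all other cases the principal formula is not an atom. We apply the same
rule to its variant in the new sequent, keeping all of $\Gamma'$. For the
propositional rules the premises follow directly by induction.

For $\forall L$ or $\exists R$ with witness $t$, first rename the derivation,
fixing $K$, so that the names in $\FN(t)\setminus K$ do not occur in
$\Theta'$ or $\sigma$. Then $\sigma$ is $(K\cup\FN(t))$-safe. Apply the
induction hypothesis and use the witness $t\sigma$. For $\new L$ or $\new
R$, rename in the same way so that $\Nc$ does not occur in
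$\Theta',\sigma,\Gamma',\Delta'$, and use $\Nc$ again.

Now let the rule be $\forall R$, with principal formula $\forall x.\phi$ and
cover $(\Theta_i;t_i)_i$. Let $\forall x.\phi'\in\Delta'$ be a variant of
$(\forall x.\phi)\sigma$. Choose a cover $(\Theta'_j;u_j)_j$ over
$(\Theta',\FN(\Gamma',\Delta'))$ whose new names also avoid $K$ and
$\sigma$. For each $j$, the substitution $\sigma:\Theta\to\Theta'_j$ is
$K$-safe. The assumed variants and entailments persist over $\Theta'_j$,
since they do not mention the new names. Apply Lemma~\ref{lem:cover} to
$u_j$ to get $i,\pi,\sigma'$. Rename the $i$th premise by $\pi$ and apply
the induction hypothesis with $\sigma'$. Since $\phi[t_i^\pi/x]\sigma'$ is a
variant of $\phi'[u_j/x]$, this gives the $j$th premise of the required
inference. The case of $\exists L$ is the same.
\end{proof}

\begin{lemma}[Instantiation]\label{lem:inst}
Suppose the premises of a $\forall R$ inference with conclusion
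$\Theta;\Gamma\seq\forall x.\phi,\Delta$ have derivations of height at most
$n$. Suppose the identity substitution $\Theta\to\Theta'$ is
$\FN(\Gamma,\phi,\Delta)$-safe. Then
$\vdash_n\Theta';\Gamma\seq\phi[u/x],\Delta$ for every $\Theta'$-term $u$ of
the type of $x$. The corresponding statement holds for $\exists L$.
\end{lemma}
\begin{proof}
Take $i,\pi,\sigma'$ from Lemma~\ref{lem:cover}, rename the $i$th premise by
$\pi$, and apply Transport with $\sigma'$.
\end{proof}

\subsection{Cut-Elimination}

\begin{lemma}[Admissibility of Cut]\label{lem:cut}
If $\Theta;\Gamma\seq\phi,\Delta$ and $\Theta;\Gamma,\phi\seq\Delta$ are
derivable, then so is $\Theta;\Gamma\seq\Delta$. (In $\INL^\flat$ the first
sequent is $\Theta;\Gamma\seq\phi$.)
\end{lemma}
\begin{proof}
Let $\Pi$ and $\Pi'$ be the two derivations. We use induction on the number
of logical symbols in $\phi$, with a sub-induction on the sum of the
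heights. Weakening preserves height by Transport, and we use it silently.

\emph{Base case.} Suppose $\Pi$ is $\mathit{init}$. By
Proposition~\ref{prop:atomic}(ii), either $\Theta;\Gamma\seq\Delta$ is
initial, or $\phi$ is an atom and $\Theta;\Gamma\Vdash\phi$. In the latter
case Transport removes $\phi$ from the conclusion of $\Pi'$.

\emph{Left-commuting cases.} Suppose $\Pi$ ends with a logical rule in which
$\phi$ is not principal. Cut $\Pi'$ against each premise that inherits
$\phi$, by the sub-induction, and apply the rule again. For $\new L$ and
$\new R$, first rename $\Nc$ so that it is new for both end-sequents. For
$\forall R$ and $\exists L$, choose a cover $(\Theta_j;u_j)_j$ over
$(\Theta,\FN(\Gamma,\Delta))$ whose new names avoid $\phi$. The identity
$\Theta\to\Theta_j$ is $\FN(\Gamma,\phi,\Delta)$-safe. Instantiation gives
the premise for $u_j$ over $\Theta_j$ with height less than that of $\Pi$,
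and Transport moves $\Pi'$ to $\Theta_j$. Cut these, and apply the rule with
the chosen cover.

\emph{Right-commuting cases.} We may now assume that $\phi$ is principal in
the last rule of $\Pi$, so it is not an atom. If $\Pi'$ is $\mathit{init}$,
then $\Theta;\Gamma\seq\Delta$ is initial. If $\Pi'$ ends with a logical
rule in which $\phi$ is not principal, argue as above with $\Pi$ and $\Pi'$
exchanged.

\emph{Principal cases.} A copy of $\phi$ kept in a premise can be removed by
a cut against the other derivation, using the sub-induction. After this the
propositional reductions are the usual ones~\cite{ts}.

Let $\phi=\forall x.\psi$, and let $t$ be the witness in $\Pi'$. Apply
Instantiation to the premises of $\Pi$, with $\Theta'=\Theta$ and $u=t$, and
then remove any copies of $\phi$. We obtain derivations with $\psi[t/x]$ on
the right and on the left, and cut on this smaller formula. The case of
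$\exists$ is dual. If $\phi=\new\Na.\psi$, rename both derivations so that
they use the same new name $\Nc$, remove any copies of $\phi$, and cut on
$\psi[\Nc/\Na]$.
\end{proof}

\subsection{Elimination of the Nonlogical Rules}

Let $L$ be $\NL$ or $\INL$. An \emph{instance} of a context $\Sigma$ of
$L^\seq$ is a pair $(\Theta,\theta)$, where the type-preserving map $\theta$
sends the variables of $\Sigma$ to $\Theta$-terms and the names of $\Sigma$
injectively to names. We require $\Na\theta\notin\supp_\Theta(x\theta)$
whenever $x$ precedes $\Na$ in $\Sigma$.

\begin{lemma}\label{lem:translate}
If $\Sigma;\Gamma\seq\Delta$ is provable in $L$, then
$\Theta;\Gamma\theta\seq\Delta\theta$ is derivable in $L^\flat$ for every
instance $(\Theta,\theta)$ of $\Sigma$. If the given derivation is cut-free
and has at most $n$ logical inferences on each branch, the new one has
height at most $n$.
\end{lemma}
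\begin{proof}
We use induction on the derivation, for all instances at once. An atomic
identity axiom becomes an initial sequent. The propositional rules,
$\forall L$ and $\exists R$ become the same rules, and cuts are handled by
Lemma~\ref{lem:cut}.

For $\forall R$ and $\exists L$, choose a cover $(\Theta_i;t_i)_i$ whose new
names avoid $\theta$. Each $(\Theta_i,\theta[x\mapsto t_i])$ is an instance
of $\Sigma,x$, so induction supplies all the premises. For $\new L$, $\new
R$ and $F$, extend $\theta$ by a name that does not occur in $\Theta$ or
$\theta$. For $F$ no inference is then needed.

Consider any other nonlogical rule. The conclusion of $F_3$ becomes an
initial sequent. In each remaining case we find \emph{one} premise whose
added atoms, once instantiated, are entailed by $\Gamma\theta$. Entailment
is checked by Proposition~\ref{prop:atomic}(iv).
\begin{itemize}
\item For the equality rules and the axioms with one alternative, use their
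  validity in nominal models.
\item For $\Sigma\#$, we have $\Na\theta\notin\supp_\Theta(t\theta)$.
\item For $F_4$ and $A_2$, the terms $a\theta$ and $b\theta$ evaluate to
  names. Take the premise containing $a\eq b$ if these names are equal, and
  the other premise if not.
\item For $A_3$, push swappings inwards to get $t\theta\eq_\Theta\ab\Nb v$,
  and extend $\theta$ by $a\mapsto\Nb$ and $x\mapsto v$.
\end{itemize}
Apply the induction hypothesis to that premise and remove the added atoms
by Transport. This does not increase the height.
\end{proof}

\begin{theorem}\label{thm:main}
Let $L$ be $\NL$ or $\INL$. A sequent is derivable in $L^\flat$ if and only
if its reading is derivable in $L^\seq$ with cut. In particular, every
sentence provable in $L$ has a derivation with no cuts and no nonlogical
rules. The transformation is effective, and it takes a cut-free derivation
with at most $n$ logical inferences on each branch to a derivation of
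height at most $n$.
\end{theorem}
\begin{proof}
Suppose the reading over $K$ is provable. Apply Lemma~\ref{lem:translate} to
the instance that fixes the variables of $\Theta$ and turns the members of
$K$ back into names. The hypotheses added in the reading become entailed
atoms, and Transport removes them. All the constructions used are
effective.

For the converse, use induction on the $L^\flat$ derivation. Initial
sequents are covered by Proposition~\ref{prop:atomic}(ii). For the
propositional rules, $\forall L$ and $\exists R$, read premises and
conclusion over one set $K$ containing all the names involved, and use the
same rule. For $\new L$ and $\new R$, take a name fresh for all variables of
the reading of the conclusion. It satisfies the hypotheses on $\Nc$ in the
reading of the premise, and Lemma~\ref{lem:facts}(b) applies.

For $\forall R$ and $\exists L$, reason in $L$ about an arbitrary $z$ of
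type $\ab{\nu_1}\cdots\ab{\nu_k}\beta$. By Lemma~\ref{lem:facts}(d) we may
write $z\eq\ab{\vec c}y$, where the $c_j$ are distinct and fresh for all
variables of the reading. If $\beta$ is a data type, the reading of the
premise over $K'$ assumes nothing about $y$, so it applies. If $\beta$ is a
name type, then by $(F_2)$ and $(F_4)$ either $y$ equals a member of $K'$ or
it is distinct from all of them. In the first case the corresponding
premise applies. In the second case the last premise applies, since its
reading assumes nothing else about~$\Nd$.
\end{proof}

The theorem accounts for all sequents of $L^\seq$. Indeed, $\forall R$ and
$\new R$ are invertible there~\cite{cheney}, so $\Sigma;\Gamma\seq\Delta$ is
provable exactly when the sentence obtained by binding $\Sigma$ in
$\bigwedge\Gamma\imp\bigvee\Delta$ is provable.

\begin{remark}\label{rem:sig}
The convention of~\cite{cheney} that function symbols return data is
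needed. With a symbol $f:\delta\to\nu$, the formula $f(x)\fresh f(y)\vee
f(x)\eq f(y)$ would be provable in $\INL$ although neither disjunct is. No
sound choice of atomic initial sequents would then make our intuitionistic
rules complete.
\end{remark}

\section{Applications}\label{sec:app}

In the decision problems below, the signature is part of the input.

\subsection{The Complexity of the Side-Condition}

The \emph{coset intersection} problem $\CI$ asks, given generators of groups
$H_1,H_2\leq\mathrm{Sym}(n)$ and a permutation $\pi$, whether $H_1\cap\pi
H_2\neq\emptyset$. We represent a coset by one element and generators of its
group, and use the following results.
\begin{itemize}
\item Membership in a coset, and the subcoset sending one given point to
  another, can be computed in polynomial time~\cite{fhl}. In particular
  $\CI\in\mathrm{NP}$.
\item The intersection of two cosets can be computed in polynomial time with
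  an oracle for $\CI$, and graph isomorphism reduces to $\CI$~\cite{luks}.
\item $\CI$ can be solved in quasipolynomial time, $\exp((\log
  n)^{O(1)})$ on inputs of size $n$~\cite{babai,helfgott}.
\end{itemize}

\begin{theorem}\label{thm:ci}
The set of initial sequents is in $\mathrm{P}^{\CI}$ and in $\mathrm{NP}$,
and $\CI$ reduces to it by a polynomial-time many-one reduction. In
particular it is decidable in quasipolynomial time.
\end{theorem}
\begin{proof}
We maintain sets $\Fr(t)$ and a list of facts $\pi\in\Eq(t,u)$, all initially
empty. The current $\Eq$ is the closure of the list under (C1). Regard the
list as a graph on $T$ with edges labelled by permutations. Then $\Eq(t,u)$
is empty if $t$ and $u$ lie in different components. Otherwise it is a coset
of the group $\Eq(t,t)$. A spanning tree of the component gives an element of
this coset, and the cycles closed by the other edges give generators of the
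group.

In each round we find a violated instance of (C2)--(C6) and add its
conclusion. It suffices to check the first part of (C2) on the listed facts
and their inverses, and the first part of (C3) on transpositions. The
conditions on $\Eq$ in (C4) and (C5) each say that some set $C$ is contained
in some $\Eq(t,u)$. Here $C$ is empty or a coset $\pi\ab{h_1,\ldots,h_r}$,
and can be computed by the results above. The inclusion holds exactly when
$\pi,\pi h_1,\ldots,\pi h_r$ all belong to $\Eq(t,u)$. The remaining
conditions have polynomially many instances.

Each round enlarges some $\Fr(t)$, joins two components, or at least doubles
some group $\Eq(t,t)$. So the closure is reached within
$|T|(|N|+1+\log_2|N|!)$ rounds. Acceptance is tested by further coset
intersections. This proves membership in $\mathrm{P}^{\CI}$. For membership
in $\mathrm{NP}$, guess the added facts, the instances that justify them,
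and the clash or the witness for acceptance. Checking these needs only
membership tests.

For hardness, let $H_1,H_2,\pi$ act on a set $N$ of names of one type, and
write each permutation as a product of swappings. Let
$\Theta(x)=\Theta(y)=N$, and consider
\begin{equation}\label{eq:hard}
\Theta;\ \{g\cdot x\eq x\}_g,\ \{h\cdot y\eq y\}_h,\ p(x,y)\ \seq\
p(x,\pi\cdot y),
\end{equation}
where $g$ and $h$ range over the generators of $H_1$ and $H_2$. If
$\kappa\in H_1\cap\pi H_2$, the equations imply that $\kappa$ maps $(x,y)$ to
$(x,\pi\cdot y)$. So the sequent is initial by
Proposition~\ref{prop:atomic}. Conversely, let $X_j$ be the nominal set of
injections from $N$ into the names, modulo precomposition with $H_j$.
Interpret the data type by $X_1\sqcup X_2$, the variables $x,y$ by the
classes of the inclusion in $X_1,X_2$, and $p$ by the orbit of $(x,y)$. The
antecedent holds. The succedent holds only if some permutation restricts on
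$N$ to a member of $H_1\cap\pi H_2$.
\end{proof}

Thus derivations whose leaves carry certificates can be checked in
polynomial time. Without certificates the cost cannot be lowered. Call a
calculus \emph{purely logical} if every inference with premises has a
non-atomic formula in its conclusion.

\begin{corollary}\label{cor:optimal}
In every sound and complete purely logical calculus for $\NL$ or $\INL$, on
our sequents or on Cheney's, recognizing axioms is $\CI$-hard. On our
sequents, such a calculus with polynomial-time recognizable axioms exists
if and only if $\CI\in\mathrm{P}$.
\end{corollary}
\begin{proof}
In such a calculus the sequent~\eqref{eq:hard} is derivable exactly when it
is an axiom. In Cheney's syntax its context is $\Na_1\#\cdots\#\Na_n,x,y$.
The rest follows from Theorems~\ref{thm:main} and~\ref{thm:ci}.
\end{proof}

\subsection{The Classical Decision Problem}

A quantifier over $\ab{\nu_1}\cdots\ab{\nu_k}\beta$ is written $\forall^d$ or
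$\exists^d$ if $\beta$ is a data type, and $\forall^n$ or $\exists^n$ if
$\beta$ is a name type. Negation normal forms exist because $\new$ is
self-dual. A sentence is \emph{tame} if its negation normal form has no
$\exists^d$, and has no $\forall^n$ in the scope of an $\exists^n$ that is
itself in the scope of a $\forall^d$. It is \emph{universal} if its negation
normal form has no $\exists$. Neither notion restricts $\new$.

\begin{theorem}\label{thm:tame}
Provability of tame sentences in $\NL$ is $\mathrm{coNEXPTIME}$-complete. An
unprovable tame sentence is false in an orbit-finite nominal model.
\end{theorem}
\begin{proof}
Let $\psi$ be the negation normal form of the negated sentence. We decide
whether $\psi$ is consistent.

\emph{Preparation.} By Lemma~\ref{lem:facts}(d) we may assume that all
quantifiers range over data or name types. Consider a maximal subformula of
$\psi$ beginning with $\exists^d$. By tameness, each $\exists^n$ in it is
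reached from its root through $\wedge,\vee,\exists,\new$ only. Replace the
$\new$-quantifiers on these paths using $(Q)$, and move all the $\exists^n$
to the front of the subformula. This is an equivalence because name types
are inhabited. So, at polynomial cost, we may assume that $\psi$ has no
$\forall^d$ and has no $\exists^n$ in the scope of an $\exists^d$.

\emph{Expansion.} For a finite set $K$ of names define $\chi^K$ as follows.
The operation fixes literals and commutes with $\wedge$, $\vee$ and
$\exists^d$, and
\begin{align*}
(\new\Na.\chi)^K&=\new\Nc.(\chi[\Nc/\Na])^{K\cup\{\Nc\}},\\
(\forall a{:}\nu.\chi)^K&=\textstyle\bigwedge_{\Nb}(\chi[\Nb/a])^K\wedge
   \new\Nc.(\chi[\Nc/a])^{K\cup\{\Nc\}},\\
(\exists a{:}\nu.\chi)^K&=\textstyle\bigvee_{\Nb}(\chi[\Nb/a])^K\vee
   \new\Nc.(\chi[\Nc/a])^{K\cup\{\Nc\}},
\end{align*}
where $\Nb$ ranges over the members of $K$ of type $\nu$. Form
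$\psi^\emptyset$, with all bound symbols distinct. If $\psi$ has size $m$,
then $\psi^\emptyset$ has size $2^{O(m\log m)}$.

A \emph{selection} chooses the root of $\psi^\emptyset$, all conjuncts of
each chosen conjunction, one disjunct of each chosen disjunction, and the
body of each chosen quantifier. It determines a sequent
$\Theta;\Gamma\seq\Delta$. The set $\Gamma$ contains the chosen positive
literals, and $\Delta$ the atoms of the chosen negative literals. For each
chosen $\exists y$, the set $\Theta(y)$ consists of the names bound above
it.

\emph{If $\psi$ is consistent, some selection is not initial.} By G\"odel's
completeness theorem, $\psi$ holds in a first-order model of the axioms,
which need not be a nominal model. In it, $\chi$ implies $\chi^K$ whenever
the members of $K$ have distinct values. This follows by induction using
Lemma~\ref{lem:facts}(b). In the case of $\exists a$, no data variable is in
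scope, so a witness outside $K$ is fresh for all parameters. Hence
$\psi^\emptyset$ holds.

Give distinct values to all the names bound in $\psi^\emptyset$. We descend
from the root, choosing subformulas and values of variables. The invariant
is that the current subformula is true, and that every name not bound above
it is fresh for the variables bound above it. At a disjunction choose a true
disjunct. At $\new\Nc$, the invariant and Lemma~\ref{lem:facts}(b) show that
the body is true. At $\exists y$, take a witness $v$. Let $c_1,\ldots,c_r$
be the values of the names not bound above, and take distinct
$d_1,\ldots,d_r$ fresh for $v$ and all values chosen so far. Give $y$ the
value $\sw{c_1}{d_1}\cdots\sw{c_r}{d_r}\cdot v$. These swappings fix the
parameters, so this is still a witness by Lemma~\ref{lem:facts}(a), and
every $c_i$ is fresh for it. The final assignment falsifies the reading of
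the selection's sequent, which is therefore not initial.

\emph{If some selection is not initial, $\psi$ has an orbit-finite nominal
model.} Lemma~\ref{lem:model} gives a $\Theta$-valuation $\rho$ satisfying
all chosen literals. We show by induction that $\rho$ satisfies $\chi$
whenever $\chi^K$ is chosen. All parameters of $\chi$ have support within
$K$. Thus a name outside $K$ is fresh for them, which settles the case of
$\new$. For $\forall a$, the body holds for all names in $K$ and for one
name outside $K$, and so for all names by equivariance. The other cases are
immediate.

To test consistency, guess a selection and apply Theorem~\ref{thm:ci}.
Quasipolynomial time on an input of exponential size is exponential time.

\emph{Hardness.} Satisfiability of first-order sentences $\exists
u_1\cdots u_k\forall\vec v.\chi$, with $\chi$ quantifier-free and without
equality or function symbols, is $\mathrm{NEXPTIME}$-hard~\cite{lewis}.
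Assume $k\geq1$. Such a sentence is satisfiable exactly when it has a model
consisting of $k$ distinct witnesses. Obtain $\chi'$ by replacing each $u_i$
by $\Na_i$ and each atom $p(\vec w)$ by $p(\vec\Na,\vec w)$. Every relation
on $\{\Na_1,\ldots,\Na_k\}$ has the form $p(\vec\Na,-)$ for an equivariant
$p$. Hence the sentence is satisfiable exactly when
\[\textstyle\new\Na_1\cdots\new\Na_k.\forall\vec v{:}\nu.\,
  (\bigwedge_j\bigvee_i v_j\eq\Na_i)\imp\chi'\]
is consistent. The negation of this sentence is tame.
\end{proof}

\begin{theorem}\label{thm:universal}
Provability of universal sentences in $\NL$ is complete for
$\mathrm{coNP}^{\CI}$ under polynomial-time many-one reductions.
\end{theorem}
\begin{proof}
In the preceding proof, $\psi$ now has no $\forall$. A selection then
contains at most one copy of each subformula of $\psi$, and can be guessed
in polynomial time without writing out $\psi^\emptyset$. By
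Theorem~\ref{thm:ci}, consistency is in $\mathrm{NP}^{\CI}$.

Let $W\in\mathrm{NP}^{\CI}$. Oracle answers can be guessed and positive
answers certified. So there are a polynomial-time predicate $R$ and a
polynomial $m=m(|w|)$ such that $w\in W$ exactly when $R(w,z,I_1,\ldots,I_m)$
holds for some $z\in\{0,1\}^m$ and some \emph{negative} instances $I_j$ of
$\CI$. By padding, each $I_j$ acts on $\Na_1,\ldots,\Na_m$ and has $m$
generators for each group.

Let $s_1,\ldots,s_\ell$ be the list of all transpositions of these names,
repeated $m$ times. Every permutation is the product of a sublist, so it is
coded by bits $q_1,\ldots,q_\ell$. By the Cook--Levin theorem there is a
propositional formula $\chi_w$ whose satisfying assignments give exactly the
codes of those $I_1,\ldots,I_m$ for which a suitable $z$ exists. Treat its
variables as nullary relation symbols. The formula
\[\textstyle\bigwedge_{i=1}^\ell\bigl((q_i\wedge v_i\eq s_i\cdot v_{i-1})\vee
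  (\neg q_i\wedge v_i\eq v_{i-1})\bigr)\]
says that the coded permutation takes $v_0$ to $v_\ell$. Using copies of it,
write a quantifier-free formula $\eta_j$ saying that the antecedent
of~\eqref{eq:hard} for $I_j$ holds and its succedent fails. Use separate
variables and a separate symbol $p$ for each $j$. Let $\psi_w$ be
$\new\vec\Na.\exists\vec v.\,\chi_w\wedge\bigwedge_j\eta_j$, where $\vec v$
lists all variables.

If $w\in W$, the disjoint union of the models built for~\eqref{eq:hard}
satisfies $\psi_w$. If $\psi_w$ is consistent, it has a nominal model by
Theorem~\ref{thm:tame}. The instances coded in that model are negative, so
$w\in W$. Finally, $\neg\psi_w$ is universal.
\end{proof}

Both restrictions in the definition of tameness are needed. We use
deterministic two-counter machines~\cite{minsky}, started in a state $q_0$
with both counters zero. Each state other than the halting state $q_h$ has
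either one \emph{increment} transition, or a \emph{zero} transition and a
\emph{decrement} transition on the same counter. The former is taken when
that counter is zero and the latter when it is positive.

\begin{proposition}\label{prop:undec}
Provability in $\NL$ is undecidable for the prefixes $\exists^d$ and
$\forall^d\exists^n\forall^n$.
\end{proposition}
\begin{proof}
Regard words as strings of unary function symbols on $\delta$, and let
$0:\delta$ be a constant. The sentence $\exists x.(\bigwedge_i l_i(x)\eq
r_i(x))\imp u(0)\eq v(0)$ is provable if $u=v$ in the monoid presented by the
equations $l_i=r_i$. Otherwise that monoid, with the trivial action of
$\Perm$, is a countermodel. So the word problem for monoids reduces to the
first prefix.

For the second, fix a machine. Take relation symbols $P_q$ on $\delta,\nu$
and function symbols $m_1,m_2:\delta,\nu\to\delta$ and
$\mathit{succ},\mathit{pred}:\delta\to\delta$. Write $P_q[a]$ for $P_q(x,a)$
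and $m_i[a]$ for $m_i(x,a)$. Let $\mathit{go}_i(q',t)$ be
\[P_{q'}[b]\wedge m_i[b]\eq t\wedge m_{3-i}[b]\eq m_{3-i}[a].\]
Let $\psi$ be $\exists x{:}\delta.\forall a{:}\nu.\exists b{:}\nu.\chi$. The
conjuncts of $\chi$ are
\begin{gather*}
a\fresh x\imp P_{q_0}[a]\wedge m_1[a]\eq0\wedge m_2[a]\eq0,\qquad
\neg P_{q_h}[a],\\
\neg(\mathit{succ}(m_i[a])\eq0),\qquad
\mathit{pred}(\mathit{succ}(m_i[a]))\eq m_i[a]\qquad(i=1,2),
\end{gather*}
and one formula for each transition from $q$ to $q'$ on counter $i$:
\[
\begin{array}{ll}
\text{increment:}&P_q[a]\imp\mathit{go}_i(q',\mathit{succ}(m_i[a])),\\
\text{zero:}&P_q[a]\wedge m_i[a]\eq0\imp\mathit{go}_i(q',0),\\
\text{decrement:}&P_q[a]\wedge\neg(m_i[a]\eq0)\imp
   \mathit{go}_i(q',\mathit{pred}(m_i[a])).
\end{array}
\]
In any first-order model of the axioms and $\psi$, start with a name fresh
for $x$ and pass repeatedly from $a$ to $b$. By induction these names
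describe the successive configurations, with $n$ represented by
$\mathit{succ}^n(0)$. The facts about $\mathit{succ}^{n+1}(0)$ needed at a
test are available because the counter had value $n$ earlier. So $\psi$ is
inconsistent if the machine halts.

Suppose instead that it runs forever through finitely many configurations
$C_0,\ldots,C_k$, with $C_0$ initial. Interpret $\delta$ by the natural
numbers together with the $k$-tuples of distinct names. Let $(x,a)$ describe
$C_j$ if $x$ is a tuple with $j$th entry $a$, and $C_0$ otherwise. Let
$\mathit{succ}$ and $\mathit{pred}$ be as usual on numbers and $0$ on tuples.
This is a nominal model of $\psi$. Since two-counter machines simulate
Turing machines, those that halt and those that loop in this way are
recursively inseparable. So provability of $\neg\psi$ is undecidable.
\end{proof}

\subsection{The Intuitionistic Decision Problem}

Let $w$ be a word over $\forall^d,\exists^d,\forall^n,\exists^n$. A sentence
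\emph{has prefix $w$} if, once all its $\new$-quantifiers are ignored, it is
prenex with quantifiers described by $w$.

\begin{theorem}\label{thm:pspace}
Provability in $\INL$ of sentences having a prefix without $\exists^d$ is
$\mathrm{PSPACE}$-complete.
\end{theorem}
\begin{proof}
Remove quantifiers over abstraction types by Lemma~\ref{lem:facts}(d), and
search for a derivation in $\INL^\flat$. A sequent $\Theta;\ \seq\phi$ with
$\phi$ non-atomic is not initial, so it can only be derived by a right rule.
Up to renaming, $\new R$ and $\forall R$ apply in just one way, and they have
linearly many premises.

By Transport, the witness in $\exists R$ may be taken to be a name $\Nb$. If
$\Nb\notin\FN(\phi)$, it can be replaced by a fixed name $\Nc$ not occurring
in $\phi$ or $\Theta$. To see this, rename the premise by $\sw\Nb\Nc$, and
note that the identity $\Theta^{\sw\Nb\Nc}\to\Theta$ is
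$(\FN(\phi)\cup\{\Nc\})$-safe. So there are linearly many witnesses to try.

When no $\forall$ or $\exists$ remains, rename the bound names to be distinct
and new, and erase their $\new$-quantifiers. This preserves derivability in
both directions, by Lemma~\ref{lem:facts}(b) and Theorem~\ref{thm:main}. Only
propositional rules now apply. We may assume that left rules keep their
principal formulas and that no sequent repeats on a branch. Antecedents then
only grow, so branches have quadratic length. Initial sequents can be
recognized in polynomial space, and depth-first search gives the upper bound.

On propositional formulas $\INL^\flat$ is a calculus for intuitionistic
propositional logic, which is $\mathrm{PSPACE}$-hard~\cite{statman}.
\end{proof}

Without names, a single existential quantifier gives a decidable
class~\cite{dgnvv}. With names it does not.

\begin{theorem}\label{thm:onevar}
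Provability in $\INL$ is undecidable for sentences
$\new\Na_1\cdots\new\Na_6.\exists x{:}\delta.\chi$, where $\chi$ is a
conjunction of four Horn clauses.
\end{theorem}
\begin{proof}
Fix a two-counter machine. We may assume that it halts only with both
counters zero, and that its state records their parities. The \emph{colour}
of an increment or decrement transition is the parity of the smaller of the
counter's values before and after it. The witness for $x$ will list a run,
with counter values represented by names. Two clauses check the list step by
step. The other two ask for symmetries of the list, which force successive
values to be represented consistently.

Take a relation symbol $p$ on $\delta,\nu,\nu$ and function symbols
\[0:\delta,\qquad s:\nu^3\to\delta,\qquad \ell_0,\ell_1:\nu^4\to\delta,\qquad
  g^1_q,g^2_q:\nu^5\to\delta\]
for each state $q$. For each transition $\alpha$ take a symbol $f_\alpha$ on
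$\delta$, unary for zero transitions and binary otherwise. Let $B$ be a set
of six names, four of which are called $\Na,\Nb,\Nc,\Nz$. Write
$g^j_q[\vec\Nr]$ for $g^j_q(\Na,\Nb,\Nz,\Nr_1,\Nr_2)$; we call $\Nr_1,\Nr_2$
the \emph{registers}.

For $j=1,2$, let $R^j$ consist of $s(\Na,\Nb,\Nz)\eq g^j_{q_0}[\Nz,\Nz]$ and
the following equations, for each transition $\alpha$ from $q$ to $q'$ on
counter $i$ and all $\Nr_1,\Nr_2,\Nd\in B$.
\begin{itemize}
\item If $\alpha$ is a zero transition and $\Nr_i=\Nz$, include
  $f_\alpha(g^j_q[\vec\Nr])\eq g^j_{q'}[\vec\Nr]$.
\item If $\alpha$ has colour $e$, and is an increment with $\Nd\neq\Nz$ or a
  decrement with $\Nr_i\neq\Nz$, include
  \[f_\alpha(\ell_e(\Na,\Nb,\Nr_i,\Nd),\,g^j_q[\vec\Nr])\eq
    g^j_{q'}[\vec\Nr\,'],\]
  where $\vec\Nr\,'$ is $\vec\Nr$ with its $i$th entry changed to $\Nd$.
\end{itemize}
By equivariance, a nominal model of $R^j$ satisfies these equations for
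$\Nr_1,\Nr_2,\Nd$ outside $B$ as well. For $e=0,1$, let $Y_e$ consist of
\[\ell_e(\Na,\Nb,\Nc,\Nz)\eq\ell_e(\Nb,\Na,\Nz,\Nc),\qquad
  \ell_{1-e}(\Na,\Nb,\Nc,\Nz)\eq0,\qquad s(\Na,\Nb,\Nz)\eq0.\]
Let $\chi$ be the conjunction, for $j=1,2$ and $e=0,1$, of
\[\textstyle\bigwedge R^j\imp x\eq g^j_{q_h}[\Nz,\Nz]
  \qquad\text{and}\qquad
  \bigwedge Y_e\wedge p(x,\Na,\Nb)\imp p(x,\Nb,\Na).\]
A derivation of $\new B.\exists x.\chi$ in $\INL^\flat$ must end with
$\exists R$ followed by six uses of $\new R$. So by Theorem~\ref{thm:main}
and Proposition~\ref{prop:atomic}, the sentence is provable exactly when
there is a variable-free term $t$ such that $\chi[t/x]$ holds in every
nominal model. We show that such a $t$ exists exactly when the machine
halts.

Suppose it halts. Choose distinct names $\Nz_0=\Nz,\Nz_1,\ldots$ other than
$\Na,\Nb$. Build $t$ from $s(\Na,\Nb,\Nz)$ by applying $f_\alpha$ for each
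step of the run. When a counter changes from $n$ to $n'$ by a transition of
colour $e$, use the \emph{leaf} $\ell_e(\Na,\Nb,\Nz_n,\Nz_{n'})$ as first
argument. The equations $R^j$ reduce $t$ to $g^j_{q_h}[\Nz,\Nz]$. Let $\pi_e$
exchange $\Na$ with $\Nb$, and $\Nz_n$ with $\Nz_{n+1}$ for each $n\equiv
e\pmod2$ below the largest counter value. In a model of $Y_e$, it fixes each
leaf of colour $e$, while the other leaves and $s(\Na,\Nb,\Nz)$ equal $0$. So
$\pi_e$ fixes $t$, and $p(t,\Na,\Nb)$ implies $p(t,\Nb,\Na)$.

Conversely, suppose $\chi[t/x]$ holds in every nominal model. By evaluating
swappings we may assume that $t$ has none. Define a model $M^j$ of $R^j$
whose data are $*$ and the terms $\ell_e(\cdots)$ and $g^j_q(\cdots)$ with
names as arguments. The symbols $\ell_e$ and $g^j_q$ are interpreted by
themselves. The symbols $s$ and $f_\alpha$ follow the renamings of the
equations in $R^j$, read from left to right. This is well defined because the
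left side determines the right. All other values are $*$. A term containing
a symbol $g^{3-j}_q$ has value $*$ in $M^j$, so $t$ contains neither $g^1_q$
nor $g^2_q$ for any $q$. Since $t$ has value $g^1_{q_h}[\Nz,\Nz]$ in $M^1$,
it is built from $s(\Na,\Nb,\Nz)$ by a sequence of transitions from $q_0$ to
$q_h$, with leaves and registers as prescribed by $R^1$.

Next, for each $e$, interpret $\delta$ by finite lists of finite sets of
pairs of names. Let $\ell_e(a,b,c,d)$ be the list with the single entry
$\{(a,c),(b,d)\}$. Let each $f_\alpha$ concatenate its arguments, and let all
other function symbols return the empty list. Let $p$ be the orbit of
$(t,\Na,\Nb)$. This is a model of $Y_e$, so some permutation $\pi_e$ fixes
the value of $t$ and exchanges $\Na$ with $\Nb$. It fixes each entry of the
list. Hence it exchanges $\Nr$ with $\Nd$ for every leaf
$\ell_e(\Na,\Nb,\Nr,\Nd)$ of $t$.

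Put $\Nz_0=\Nz$ and $\Nz_{n+1}=\pi_{n\bmod2}(\Nz_n)$. We prove three
statements by induction along the sequence of transitions:
\begin{itemize}
\item it follows the run of the machine;
\item register $i$ holds $\Nz_{n_i}$, where $n_i$ is the value of counter
  $i$;
\item each value $n\geq1$ reached so far has $\Nz_n\neq\Nz$ and
  $\pi_{(n-1)\bmod2}(\Nz_n)=\Nz_{n-1}$.
\end{itemize}
These imply that $\Nr_i=\Nz$ exactly when $n_i=0$, so the next transition is
the correct one. At an increment from $n$, the colour is $e=n\bmod2$. The new
register value is $\Nd=\pi_e(\Nz_n)=\Nz_{n+1}$, and it satisfies
$\Nd\neq\Nz$ and $\pi_e(\Nd)=\Nz_n$. At a decrement from $n$, the colour is
$e=(n-1)\bmod2$, and $\Nd=\pi_e(\Nz_n)=\Nz_{n-1}$. This completes the
induction, so the machine halts.
\end{proof}

\begin{corollary}\label{cor:prefix}
Provability of sentences with prefix $w$ is decidable
\begin{enumerate}
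\item in $\NL$ if and only if $w$ has neither $\exists^d$ nor
  $\forall^d\exists^n\forall^n$ as a subsequence;
\item in $\INL$ if and only if $w$ does not contain $\exists^d$.
\end{enumerate}
\end{corollary}
\begin{proof}
Decidability follows from Theorems~\ref{thm:tame} and~\ref{thm:pspace}. For
undecidability, pad the sentences of Proposition~\ref{prop:undec} and
Theorem~\ref{thm:onevar} with vacuous quantifiers over the inhabited types
$\delta$ and $\nu$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Cheney's cut-elimination theorem extends to the elimination of every
nonlogical rule. The case distinctions on names and abstractions move into
the rules $\forall R$ and $\exists L$, and the rest of the theory is decided
on the subterms of each leaf. The resulting calculi have the subformula
property, and they lead to a classification of the decidable prefix classes.

We have not obtained a polynomial-time side-condition. By
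Corollary~\ref{cor:optimal}, finding one amounts to putting coset
intersection in $\mathrm{P}$, which would do the same for graph isomorphism.
We have also not treated proof terms, which were part of Cheney's suggestion,
or the decision problem for Pitts' more general signatures, in which function
symbols may return names or abstractions (see Remark~\ref{rem:sig}).

\end{document}
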